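\documentclass[10pt]{article}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Ax}{Ax}
\newcommand\A{\mathscr A}
\newcommand\FS{\mathcal{FS}}
\newcommand\from{\colon}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\norm[1]{\lVert #1 \rVert}

\title{Stable translation lengths in relative free splitting complexes:\\
A short proof using return sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

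\begin{document}

\maketitle

\begin{abstract}
Handel and Mosher proved that $\phi\in\Out(\Gamma;\A)$ is loxodromic on the
relative free splitting complex if it has a filling attracting lamination, that
otherwise it has an orbit of uniformly bounded diameter, and that in the first
case its stable translation length $\tau_\phi$ has a uniform positive lower
bound and an upper bound logarithmic in the expansion factor $\lambda_\phi$. We
give a short proof of all of this, using neither the hyperbolicity of the
complex nor the Two Over All theorems. The constants are explicit: if $r$ is the
Kurosh rank, then either $1/(9r^3)\le\tau_\phi\le 4\log_2\lambda_\phi$ or some
orbit has diameter at most~$5$.
\end{abstract}

\section{Introduction}
\label{SectionIntro}

Let $\A$ be a nonfull free factor system of a group $\Gamma$, and let
$r=|\A|+\corank(\A)$ be the Kurosh rank. Every $\phi\in\Out(\Gamma;\A)$ is an
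isometry of the relative free splitting complex $\FS(\Gamma;\A)$, and so has a
stable translation length $\tau_\phi=\lim_n d(T,T\phi^n)/n$. It is
\emph{loxodromic} when $\tau_\phi>0$, which by subadditivity is the same as
saying that its orbits are quasigeodesics. The purpose of this paper is to give
a short proof of the following two theorems of Handel and Mosher
\cite{HM2,HM3}, stated here with the constants that the new proof produces.

\begin{TheoremA}
Suppose that $\phi\in\Out(\Gamma;\A)$ has an attracting lamination that fills
$\Gamma$ rel~$\A$, and let $\lambda_\phi$ be its expansion factor. Then
\[
\frac1{9r^3}\;\le\;\tau_\phi\;\le\;4\log_2\lambda_\phi .
\]
\end{TheoremA}

\begin{TheoremB}
For $\phi\in\Out(\Gamma;\A)$, acting on $\FS(\Gamma;\A)$, these conditions are
equivalent:
\begin{enumerate}
\item some attracting lamination of $\phi$ fills $\Gamma$ rel~$\A$;
\item $\phi$ is loxodromic;
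\item the orbits of $\phi$ are unbounded;
\item all orbits of $\phi$ have diameter at least $6$.
\end{enumerate}
In particular there are no parabolic elements.
\end{TheoremB}

For $\Out(F_n)$ the equivalence of (1), (2) and (3) goes back to \cite{HMLox}.
The general theorems occupy Parts II and III of a series whose Part I
\cite{HM1} proves that $\FS(\Gamma;\A)$ is hyperbolic; see \cite{HMOverview}
for a survey. There the upper bound comes from the Two Over All Theorem. The
remaining assertions draw on a strengthening of that theorem, on a boundary
correspondence for collapse maps, and on the free splitting units and projection
diagrams from the proof of hyperbolicity. The constant in the upper bound and
the constant in~(4) depend there on $|\A|$ and $\corank(\A)$.

None of those tools appears below. Besides elementary Bass--Serre theory, we
quote the connectedness of $\FS(\Gamma;\A)$, the Kurosh subgroup theorem,
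Perron--Frobenius theory, and the existence of relative train track maps with the
description of their attracting laminations. These are recalled in
Section~\ref{SectionReview}, where Theorems A and~B are reduced to two
statements about a single train track map.

\subsection*{Methods of proof, based on return sets}

\paragraph{The upper bound (Section~\ref{SectionUpper}).}
Suppose that a map of free splittings has $N$ preimages over some edge. Fold
until each of these has been identified with another. Until the last fold, one
of them is still alone and defines an unchanged one-edge splitting. So $N$ is
halved at a cost of $4$ in distance. Bounds on distance in terms of the number
of preimages of a point are familiar from Bestvina and Feighn
\cite{BFHyp,BFSub}; the halving is modelled on the logarithmic bound for the
curve complex \cite{Hempel}.

\paragraph{Return sets (Section~\ref{SectionReturn}).}
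Take a train track map and an edge $E$ contained in its own image. The $k$th
\emph{return set} consists, roughly, of those $w\in\Gamma$ such that $wE$ lies
in the $k$th image of~$E$. For $a\mapsto aba$, $b\mapsto ab$, the second image
of $a$ is $abaababa$, and the return set is $\{1,ab,aba,abaab,abaabab\}$. The
name is borrowed from the return words of symbolic dynamics \cite{Durand}. The
smallest free factor containing the return set stabilizes, after boundedly many
steps, at a free factor~$H$. This chain argument is adapted from the
construction of a uniform filling exponent in \cite[Section~4.3]{HM3}. The rest
of the proof depends only on whether $H=\Gamma$.

\paragraph{Small orbits, when $H\ne\Gamma$ (Section~\ref{SectionSmall}).}
The iterates of $E$ then lie in a subtree whose translates do not overlap. We
pull these translates apart and replace each by its image under an iterate of
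the train track map. This exhibits a path of length $5$ between any two points
of an orbit. The first step is a short version of the Protoforest Blowup Lemma
of \cite[Section~2.3]{HM3}, and the second plays the part of the prioritized
folding in \cite[Section~5.2]{HM2}.

\paragraph{The lower bound, when $H=\Gamma$ (Section~\ref{SectionLower}).}
This is the main simplification. A return set $W$ now fixes no point in any free
splitting. Hence for \emph{every} free splitting and every edge $\epsilon$ in
it, the convex hull of $W\epsilon$ meets all edge orbits. This lets us pass from
a splitting to any of its neighbors, keeping track of how often a given axis
crosses an edge, at the cost of a bounded power of~$\phi$. The strategy of
paying a bounded power for each unit of distance comes from the nesting argument
of Masur and Minsky \cite{MM}, used by Gadre and Tsai \cite{GT} to bound
translation lengths in the curve complex.

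\tableofcontents

\section{Terminology, and a reduction to one train track map}
\label{SectionReview}

Write $\A=\{[A_1],\dots,[A_a]\}$, where $\Gamma=A_1*\dots*A_a*F_c$ and $r=a+c$.
Following \cite{HM2}, we assume that $\Gamma$ is neither infinite cyclic nor
infinite dihedral; thus $r\ge2$. Splittings and free factors are always relative
to~$\A$.

\subsection{Free splittings and free factors}

\textbf{Trees and collapses.}
A \emph{$\Gamma$-tree} is a simplicial tree on which $\Gamma$ acts with trivial
edge stabilizers, without inversions and without a global fixed point, and in
which each $A_i$ fixes a vertex. It is a \emph{free splitting} if it is minimal,
in which case it has finitely many edge orbits. A free splitting is
\emph{Grushko} if its nontrivial point stabilizers are the conjugates of
the~$A_i$. Maps are piecewise linear, and we subdivide freely. Two subgraphs
\emph{overlap} if they share a nondegenerate arc.

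A \emph{collapse} is a map that crushes each component of an invariant subforest
to a point. The vertices of $\FS(\Gamma;\A)$ are the free splittings up to
equivariant homeomorphism, two being adjacent when one collapses to the other.
This graph is connected \cite{HM1}, and $d$ is its path metric. For
$\Phi\in\Aut(\Gamma;\A)$ representing $\phi$, the vertex $S\phi$ is represented
by the tree $S\Phi$ obtained by precomposing the action on $S$ with~$\Phi$.

We let any $\Gamma$-tree stand for the vertex given by its minimal subtree. A
collapse between $\Gamma$-trees restricts to a collapse between their minimal
subtrees, so it moves distance at most~$1$. For an edge $\epsilon\subset S$, let
$S_\epsilon$ be obtained by collapsing all edges outside the orbit
of~$\epsilon$. It is a free splitting if $\epsilon$ lies in the minimal subtree
of~$S$.

\begin{lemma}
\label{LemmaOnePreimage}
Let $f\from S\to S'$ be an equivariant simplicial map of $\Gamma$-trees, and let
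$\epsilon'$ be an edge that is the image of exactly one edge $\epsilon$. If
either of these edges lies in the minimal subtree of its tree, then
$d(S,S')\le2$.
\end{lemma}

\begin{proof}
The induced map $S_\epsilon\to S'_{\epsilon'}$ is simplicial and bijective on
edges, hence an isomorphism. So $S$ and $S'$ collapse to the same free
splitting.
\end{proof}

\textbf{Natural edges and axes.}
The \emph{natural vertices} of a free splitting are the points of valence at
least $3$ or with nontrivial stabilizer. They cut the tree into \emph{natural
edges}, which $\Gamma$ permutes freely. An Euler characteristic count shows that
there are at most
\[
m=3r-3
\]
orbits of natural edges. A line that overlaps a natural edge contains it. We
write $\Ax_S(g)$ for the axis of $g$ in $S$, taken to be empty if $g$ is
elliptic, and $\norm g_S$ for the translation length when natural edges have
length~$1$. Under a collapse $S\to S'$ of free splittings, each natural edge
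$\epsilon'\subset S'$ is the image of a unique natural edge $\epsilon\subset S$,
its \emph{lift}, and for all $g\in\Gamma$
\begin{equation}
\label{EqLift}
\epsilon\subset\Ax_S(g)\iff\epsilon'\subset\Ax_{S'}(g).
\end{equation}

\textbf{Free factors.}
A \emph{proper free factor} is the stabilizer, possibly trivial, of a point in a
free splitting. A \emph{free factor} is a proper free factor or $\Gamma$ itself.
Point stabilizers of arbitrary $\Gamma$-trees are proper free factors, since a
point outside the minimal subtree has trivial stabilizer. The following are
standard consequences of the Kurosh subgroup theorem; see
\cite[Section~1.2]{Horbez} and \cite[Section~2.2.5]{HM2}.

\begin{fact}
\label{FactKurosh}
Intersections of free factors are free factors. Each free factor is a free
product of conjugates of $a'$ of the $A_i$ and a free group of some rank $c'$.
Its \emph{Kurosh rank} $a'+c'$ lies in $\{0,\dots,r\}$, is preserved by
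$\Aut(\Gamma;\A)$, and increases strictly under proper inclusion of free
factors.
\end{fact}

Thus every subset of $\Gamma$ lies in a smallest free factor, its
\emph{support}. The support is $\Gamma$ exactly when the subset fixes no point
in any free splitting. If $H\ne1$ is a free factor and $\wt T$ is a Grushko
splitting, the minimal $H$-invariant subtree $\wt T_H$ has finitely many
$H$-orbits of edges.

\subsection{Train track maps and attracting laminations}
\label{SectionTT}

An attracting lamination of $\phi$ is the closure of the orbit of a \emph{generic
leaf}, which is realized by a line $\ell$ in each Grushko splitting $\wt T$. The
lamination \emph{fills} if and only if there is no proper free factor $H$ with
$\ell\subset\wt T_H$ \cite[Section~4]{LymanCT}. All else that we need to know
about laminations is in the next statement. It is due to Bestvina, Feighn and
Handel for free groups \cite{BH,BFH}, and to Lyman in this generality
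\cite{LymanRTT}, \cite[Section~4]{LymanCT}; compare \cite[Theorem~4.17]{HM2}.

\begin{theorem}[Relative train tracks]
\label{TheoremRTT}
Let $\Phi$ represent $\phi\in\Out(\Gamma;\A)$. There is a Grushko splitting
$\wt T$, a map $\wt F\from\wt T\to\wt T$ taking vertices to vertices and edges
to edge paths, with $\wt F(gx)=\Phi(g)\wt F(x)$, and a proper, possibly empty,
subforest $Z$ invariant under $\Gamma$ and $\wt F$, with the following
properties. Call the edges outside $Z$ \emph{top edges}, and let $M_{ij}$ count
the edges of the $i$th top orbit in the image of an edge of the $j$th.
\begin{enumerate}
\item The matrix $M$ is irreducible. Let $\lambda\ge1$ be its Perron--Frobenius
eigenvalue.
\item If $\lambda>1$ and $e$ is a top edge, then no top edge is cancelled when
$\wt F^n(e)$ is tightened to a path $\wt F^n_\#(e)$.
\item If $\lambda>1$ and $M$ is primitive, then $\phi$ has an attracting
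lamination $\Lambda$ with expansion factor $\lambda$. It has a birecurrent
generic leaf $\ell\subset\wt T$ that is an increasing union of paths
$\wt F^n_\#(e)$ with $e$ a top edge.
\item Any attracting lamination of $\phi$ not given by (3) has a generic leaf in
a proper $\Gamma$-invariant subforest of $\wt T$, and so does not fill.
\end{enumerate}
\end{theorem}

Here $Z$ is the union of all strata but the highest. The subforest in (4) is
$Z$, or, when $M$ is not primitive, the union of $Z$ with one cyclic class of
top edges.

Fix these data for the rest of the paper, and let $\pi\from\wt T\to T$
collapse~$Z$. Then $T$ is a free splitting, and $\wt F$ induces a map
$F\from T\to T$ with $F(gx)=\Phi(g)F(x)$ and transition matrix~$M$. We
reparameterize $F$ to be injective on each edge. It is surjective because $T$ is
minimal.

If $\lambda=1$ then $M$ is a permutation matrix, so $F$ is an isomorphism and
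$\phi$ fixes~$T$. If $\lambda>1$ then by (2) each $F^n$ is injective on each
edge $e$ of~$T$. The paths $F^n(e)$ are called \emph{tiles}. Translates and
$F$-images of tiles are tiles, and $F$ is injective on each tile. In case (3),
$\pi(\ell)$ is a line and is an increasing union of tiles. By primitivity it
contains a translate of every tile.

\subsection{Proof of Theorems A and B, assuming two propositions}

\begin{proposition}[Upper bound]
\label{PropUpper}
If $\lambda>1$ then $\tau_\phi\le4\log_2\lambda$.
\end{proposition}

\begin{proposition}[Dichotomy]
\label{PropDichotomy}
One of the following holds:
\begin{enumerate}
\item[(a)] the $\phi$-orbit of $T$ has diameter at most $5$, and no attracting
lamination of $\phi$ fills;
\item[(b)] $\lambda>1$, $M$ is primitive, $\Lambda$ fills, and
$\tau_\phi\ge1/(9r^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems A and B]
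If $\phi$ has a filling lamination then (b) holds. By
Theorem~\ref{TheoremRTT}(4) that lamination is $\Lambda$, so
$\lambda_\phi=\lambda$. The two propositions now give Theorem~A, and with it the
implication (1)$\implies$(2) of Theorem~B. The implications
(2)$\implies$(3)$\implies$(4) are clear. Finally (4) excludes (a), so it implies
(b) and hence~(1).
\end{proof}

When $\lambda=1$ we have just seen that $\phi$ fixes $T$, and
Theorem~\ref{TheoremRTT}(4) completes the proof of~(a). \emph{From now on we
assume $\lambda>1$.}

\section{The upper bound in Theorem A: Halving preimages}
\label{SectionUpper}

\begin{lemma}[Halving Lemma]
\label{LemmaHalving}
Let $f\from S\to S'$ be an equivariant map of free splittings that takes each
edge onto an edge. If some edge $\eta\subset S'$ is the image of exactly $N$
edges, then $d(S,S')\le2+4\log_2N$.
\end{lemma}

\begin{proof}
Note that $N\ge1$, because $S'$ is minimal. We use induction on~$N$.

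Factor $f$ into Stallings folds \cite{Stallings,BFFolds},
\[
S=S_0\to S_1\to\dots\to S_n=S'.
\]
To recall how: as long as the map $S_i\to S'$ identifies two edges with a common
vertex, fold them together equivariantly. They lie in different orbits, since
edge stabilizers of $S'$ are trivial, so the number of edge orbits drops. The
process ends with a locally injective map to $S'$, which is an isomorphism. Each
$S_i$ is a $\Gamma$-tree. Also $d(S_i,S_{i+1})\le2$, because folding only the
initial halves of the two edges gives a tree that collapses to both $S_i$
and~$S_{i+1}$.

Let $j\ge0$ be the largest index for which some edge of $S_j$ lying over $\eta$
is the image of only one edge of~$S_0$. Lemma~\ref{LemmaOnePreimage} gives
$d(S_0,S_j)\le2$, so we are done if $j=n$. Otherwise every edge of $S_{j+1}$
over $\eta$ is the image of at least two edges of $S_0$, so there are at most
$N/2$ such edges. Applying the inductive hypothesis to the minimal subtree of
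$S_{j+1}$ yields
\[
d(S,S')\le 2+2+\bigl(2+4\log_2(N/2)\bigr)=2+4\log_2N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropUpper}]
The map $F^n\from T\to T\Phi^n$ is equivariant, and after subdividing its domain
it takes edges onto edges. The number of edges over a given edge is the sum of a
row of $M^n$, which is at most $C\lambda^n$ with $C$ independent of~$n$. Hence
$d(T,T\phi^n)\le2+4\log_2C+4n\log_2\lambda$.
\end{proof}

\section{Return sets and their supports}
\label{SectionReturn}

\subsection{Legal axes and natural hulls}

Call $\gamma\in\Gamma$ \emph{legal} if it is hyperbolic in $T$ and every $F^n$
is injective on its axis. In that case the conjugates of $\gamma$ are legal, and
$\Phi(\gamma)$ is legal with axis $F(\Ax_T(\gamma))$.

\begin{lemma}
\label{LemmaLegal}
For each edge $e\subset T$ there is a legal element $\gamma$ such that $e$ and
$\gamma e$ lie in a common tile, $e\subset\Ax_T(\gamma)$, and any two
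consecutive edges of $\Ax_T(\gamma)$ lie in a common tile.
\end{lemma}

\begin{proof}
Since $M$ is irreducible and $\lambda>1$, some tile contains three translates of
the oriented edge~$e$. Two of them point the same way along the tile, and after
translating we may call these $e$ and $\gamma e$. Then $\gamma$ is hyperbolic,
and its axis is the union of the $\langle\gamma\rangle$-translates of the
smallest path containing $e$ and~$\gamma e$. So consecutive edges of the axis
lie in a tile. Therefore $F^n$ is locally injective on the axis, and hence
injective on it.
\end{proof}

Let $s\ge1$ be the period of~$M$. The edge orbits of $T$ fall into $s$
\emph{classes}, which $F$ permutes cyclically, and $M^s$ is primitive on each
class. We regard a class as a subforest of~$T$. Each tile lies in one class, and
so does each axis given by Lemma~\ref{LemmaLegal}. As these axes cover $T$, each
natural edge lies in one class.

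We have no bound on the size of $M$, but we do have the bound $m$ on the number
of natural edge orbits. The next definition takes advantage of this.

\begin{definition}[Natural hulls]
For a union $X$ of natural edges of $T$, let $\wh F(X)$ be the union of the
natural edges that overlap $F(X)$.
\end{definition}

Thus $F(X)\subset\wh F(X)$ and $\wh F(gX)=\Phi(g)\wh F(X)$. The operator $\wh F$
commutes with unions, takes finite subtrees to finite subtrees, and permutes the
classes as $F$ does. Since a line contains each natural edge that it overlaps,
\begin{equation}
\label{EqHullAxis}
\gamma\text{ legal and }X\subset\Ax_T(\gamma)\quad\implies\quad
\wh F(X)\subset\Ax_T(\Phi(\gamma)).
\end{equation}

Form a directed graph on the natural edge orbits of one class, with an arrow
from $E'$ to $E''$ when $\wh F^s(E')$ contains a translate of~$E''$. There is a
walk of length $n$ from $E'$ to $E''$ exactly when $\wh F^{sn}(E')$ contains a
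translate of~$E''$. This holds for all large $n$, because
$F^{sn}(E')\subset\wh F^{sn}(E')$. By Wielandt's theorem \cite{Wielandt}, in a
primitive directed graph with at most $m$ vertices there are walks of every
length $n\ge(m-1)^2+1$ between any two vertices. In particular we may take
$n=m^2$. Put
\[
p=sm^2 .
\]
Fix a natural edge $E\subset T$, choose $h\in\Gamma$ with
$E\subset h\wh F^p(E)$, and define
\[
G(x)=hF^p(x),\qquad \wh G(X)=h\wh F^p(X),\qquad \Psi(g)=h\Phi^p(g)h^{-1}.
\]
Then $\Psi$ represents $\phi^p$, we have $G(gx)=\Psi(g)G(x)$ and likewise for
$\wh G$, and:
\begin{itemize}
\item[$(*)$] For each natural edge $E'$, the tree $\wh G(E')$ lies in the class
of $E'$ and contains a translate of every natural edge of that class.
\end{itemize}

\subsection{Stabilization of supports}

\begin{definition}[Return sets]
For $k\ge0$ let $\rho_k=\wh G^k(E)$, a finite subtree of~$T$. The $k$th
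\emph{return set} is
\[
W_k=\{w\in\Gamma : wE\subset\rho_k\},
\]
and $H_k$ denotes its support.
\end{definition}

Since $E\subset\wh G(E)$, the trees $\rho_k$ increase, and
$1\in W_k\subset W_{k+1}$. If $w\in W_k$ then
$\Psi(w)E\subset\wh G(wE)\subset\rho_{k+1}$, so also
$\Psi(W_k)\subset W_{k+1}$. Therefore $H_{k+1}$ contains both $H_k$ and
$\Psi(H_k)$. By Fact~\ref{FactKurosh} the chain $H_2\le H_3\le\dots\le H_{r+3}$
cannot be strictly increasing. We fix $k$ with
\[
2\le k\le r+2\qquad\text{and}\qquad H_k=H_{k+1},
\]
and we write
\[
W=W_k,\qquad H=H_k,\qquad Y=H\rho_k\subset T.
\]
The free factors $\Psi(H)\le H$ have the same Kurosh rank, so $\Psi(H)=H$.

\begin{lemma}
\label{LemmaY}
The subforest $Y$ has the following properties.
\begin{enumerate}
\item Its translates cover the class of $E$, and $gY$ overlaps $Y$ only if
$g\in H$.
\item $G(Y)\subset Y$, and if an edge $e$ is not in $Y$ then no edge of $G(e)$
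is in~$Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(*)$, the translates of $\rho_1$ already cover the class of~$E$. Suppose
that $\rho_k$ and $g\rho_k$ share a natural edge~$E'$. By $(*)$ there is a
translate $uE\subset\wh G(E')$, and it lies in both $\rho_{k+1}$ and
$\Psi(g)\rho_{k+1}$. So $u$ and $\Psi(g)^{-1}u$ both belong to
$W_{k+1}\subset H$. Hence $\Psi(g)\in H$, and $g\in H$. This proves~(1).

Since $k\ge2$, each natural edge of $\rho_k$ lies in some translate
$g\rho_{k-1}$, and (1) forces $g\in H$. Thus $\rho_k\subset H\rho_{k-1}$.
Applying $\wh G$ gives $\rho_{k+1}\subset H\rho_k=Y$, and so
$G(Y)\subset H\rho_{k+1}\subset Y$. Now let $e\not\subset Y$. If $e$ is outside
the class of $E$, then so is $G(e)$. Otherwise $e\subset gY$ with $g\notin H$,
and then $G(e)\subset\Psi(g)Y$ with $\Psi(g)\notin H$. In neither case does
$G(e)$ overlap~$Y$.
\end{proof}

To prove Proposition~\ref{PropDichotomy} we show in Section~\ref{SectionSmall}
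that (a) holds if $H\ne\Gamma$, and in Section~\ref{SectionLower} that (b) holds
if $H=\Gamma$.

\section{Small orbits in $\FS(\Gamma;\A)$: The case of proper support}
\label{SectionSmall}

Assume that $H\ne\Gamma$. Choose a free splitting $R$ with a vertex $b$ whose
stabilizer is~$H$.

\subsection{Pulling apart the translates of $Y$}

Assign to each edge $e\subset T$ a vertex $c(e)\in R$, equivariantly, so that
$c(e)=gb$ whenever $e\subset gY$. On the class of $E$ this rule is well defined
by Lemma~\ref{LemmaY}(1). On any other classes we choose $c$ arbitrarily on
orbit representatives, which is possible as $\Gamma$ acts freely on edges. For a
vertex $v\in T$ let $R_v\subset R$ be the convex hull of
$\{c(e):v\in e\}$, and set
\[
U=\bigcup_e\bigl(e\times\{c(e)\}\bigr)\;\cup\;\bigcup_v\bigl(\{v\}\times R_v\bigr)
\;\subset\;T\times R .
\]
This is $T$ with each vertex $v$ blown up to the tree $R_v$. So $U$ is a tree,
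and the first projection $q\from U\to T$ is a collapse. The diagonal action on
$U$ has trivial edge stabilizers. Each $A_i$ fixes some vertex $v\in T$; it then
preserves $R_v$ and is elliptic in $R$, so it fixes a vertex of~$R_v$. Thus $U$
is a $\Gamma$-tree.

Let $\Sigma\subset U$ be the union of the subforests $gY\times\{gb\}$. For
distinct cosets $gH$ these are disjoint. Let $V$ be obtained from $U$ by
collapsing each component of~$\Sigma$. The projection $U\to R$ factors through
$V$, so $V$ has no global fixed point and is a $\Gamma$-tree.

\begin{lemma}
\label{LemmaConnected}
The subforest $Y\times\{b\}$ is a single component of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma_0\subset Y\times\{b\}$ be the component of $\Sigma$ that contains
the tree $\rho_k\times\{b\}$. Each $w\in W$ carries the arc
$E\times\{b\}\subset\Sigma_0$ to $wE\times\{b\}\subset\Sigma_0$, and therefore
stabilizes~$\Sigma_0$. The stabilizer of $\Sigma_0$ is a point stabilizer of
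$V$, hence a free factor, so it contains the support $H$ of~$W$. Thus $\Sigma_0$
contains $H\rho_k\times\{b\}=Y\times\{b\}$.
\end{proof}

\subsection{The orbit has diameter at most $5$}

Fix $n\ge1$, and consider the equivariant map
$f=F^n\circ q\from U\to T\Phi^n$. Subdivide $U$ to make $f$ simplicial. Form
$U'$ from $U$ by identifying two points whenever they lie in the same component
of $\Sigma$ and have the same image under~$f$. In other words, each of a family
of disjoint subtrees of $U$ is replaced by its $f$-image, which is again a tree.
So $U'$ is a tree, it collapses to $V$, and $f$ induces a simplicial map
$f'\from U'\to T\Phi^n$. Each edge of $U'$ is either an edge of $U$ outside
$\Sigma$ or is mapped by $f'$ onto an edge, so it has trivial stabilizer. Thus
$U'$ is a $\Gamma$-tree, and the collapses
\[
T\longleftarrow U\longrightarrow V\longleftarrow U'
\]
show that $d(T,U')\le3$.

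Choose an edge $\eta\subset F^n(Y)$, and choose $j$ with $pj\ge n$. If
$e\subset T$ is an edge with $\eta\subset F^n(e)$, then $G^j(e)$ overlaps
$G^j(Y)\subset Y$, so $e\subset Y$ by Lemma~\ref{LemmaY}(2). Hence all edges of
$U$ over $\eta$ lie in $Y\times\{b\}$. By Lemma~\ref{LemmaConnected} they become
a single edge of~$U'$. Now Lemma~\ref{LemmaOnePreimage} gives
$d(U',T\Phi^n)\le2$. So $d(T,T\phi^n)\le5$ for every $n\ge1$, and the orbit of
$T$ has diameter at most~$5$.

\subsection{No attracting lamination fills}

By Theorem~\ref{TheoremRTT}(4) we may assume that $M$ is primitive, and we need
only consider~$\Lambda$. There is then one class, so the translates of $Y$
cover~$T$. By Lemma~\ref{LemmaY}(2), each tile of the form $F^{pj}(e)$ lies in a
translate of~$Y$. Since $F$ is surjective, every tile is contained in one of
that form. The line $\pi(\ell)$ is an increasing union of tiles, and distinct
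translates of $Y$ do not overlap, so $\pi(\ell)$ lies in a single translate
of~$Y$. After translating $\ell$ we have $\pi(\ell)\subset Y=H\rho_k$. In
particular $H\ne1$.

The top edges of $\ell$ therefore fall into finitely many $H$-orbits, and so
they stay a bounded distance from~$\wt T_H$. They go out both ends of $\ell$,
because $\pi(\ell)$ is a line. It follows that $\ell\subset\wt T_H$, so
$\Lambda$ does not fill. This proves Proposition~\ref{PropDichotomy}(a) when
$H\ne\Gamma$. \qed

\section{The lower bound in Theorem A: The case of full support}
\label{SectionLower}

Assume that $H=\Gamma$, so that $W$ fixes no point in any free splitting. The
set $W$ stabilizes the component of the class of $E$ that contains~$\rho_k$. If
$s>1$, then collapsing this class would give a free splitting in which $W$ fixes
a point. So $s=1$: the matrix $M$ is primitive and $p=m^2$.

Let $\Theta=\Psi^k$, which represents $\phi^{pk}$. Choose an edge $e\subset E$,
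let $\gamma$ be given by Lemma~\ref{LemmaLegal}, and put
\[
\gamma_n=\Theta^n(\gamma),\qquad
Q_n=\{g\in\Gamma : gE\subset\Ax_T(\gamma_n)\}.
\]
Each $\gamma_n$ is legal. Let $q_n$ be the number of
$\langle\gamma_n\rangle$-orbits in $Q_n$, that is, the number of translates of
$E$ in a period of $\Ax_T(\gamma_n)$. The $\langle\gamma_n\rangle$-translates of
the tile $G^{kn}(e)$ are nonoverlapping subpaths of that axis, so $q_n$ is at
least the number of translates of $e$ in $G^{kn}(e)$. As $M$ is primitive and
$\lambda>1$, we get $q_n\to\infty$.

\begin{proposition}[Growth in every splitting]
\label{PropGrowth}
If $S$ is a free splitting with $d(T,S)\le j$, then
$\norm{\gamma_{n+j}}_S\ge q_n$ for all $n\ge0$.
\end{proposition}

We first use this to finish the proof of Proposition~\ref{PropDichotomy}(b).

\subsection{Applying the growth estimate}

\textbf{The translation length.}
Fix $n$ with $q_n>\norm\gamma_T$. For any $j\ge0$, the splitting
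$S=T\Theta^{-(n+j)}$ satisfies
$\norm{\gamma_{n+j}}_S=\norm\gamma_T<q_n$. So Proposition~\ref{PropGrowth}
gives $d(T,T\Theta^{-(n+j)})>j$. Letting $j\to\infty$ we find that $\phi^{pk}$
has stable translation length at least~$1$. Hence
\[
\tau_\phi\;\ge\;\frac1{pk}\;\ge\;\frac1{9(r-1)^2(r+2)}\;\ge\;\frac1{9r^3}.
\]

\textbf{The lamination $\Lambda$ fills.}
Suppose that $\ell\subset\wt T_{H'}$, where $H'$ fixes a point of some free
splitting~$S$. Since $\wt T$ is Grushko, there is an equivariant map
$f\from\wt T\to S$. The tree $\wt T_{H'}$ has finitely many $H'$-orbits of
edges, so $f(\ell)$ has some finite diameter~$D$.

The edges $e$ and $\gamma e$ lie in a common tile. Applying $G^{kn}$, we see
that for each $n$ some tile contains an edge together with its
$\gamma_n$-translate. A translate of this tile lies in $\pi(\ell)$, so a
conjugate of $\gamma_n$ takes a top edge of $\ell$ to another top edge
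of~$\ell$. Therefore $\norm{\gamma_n}_S\le D$ for all~$n$. But $d(T,S)$ is
finite and $q_n\to\infty$, contradicting Proposition~\ref{PropGrowth}. \qed

\subsection{Proof of the growth estimate}

If $g\in Q_n$, then applying \eqref{EqHullAxis} repeatedly shows that
$\Theta(g)\rho_k=\wh G^k(gE)$ lies in $\Ax_T(\gamma_{n+1})$. By the definition
of $W$, this implies
\begin{equation}
\label{EqReturn}
\Theta(Q_n)\,W\subset Q_{n+1}\qquad\text{for all }n\ge0.
\end{equation}
We prove the following by induction on~$j$.

\begin{description}
\item[Claim:] If $d(T,S)\le j$, then $S$ has a natural edge $\epsilon$ such that
\[
\Theta^j(Q_n)\,\epsilon\subset\Ax_S(\gamma_{n+j})\qquad\text{for all }n\ge0 .
\]
\end{description}
This suffices. The set $\Theta^j(Q_n)$ consists of $q_n$ orbits of
$\langle\gamma_{n+j}\rangle$, and $\epsilon$ has trivial stabilizer, so a period
of $\Ax_S(\gamma_{n+j})$ contains at least $q_n$ natural edges.

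For $j=0$ take $\epsilon=E$. Now suppose that the claim holds for $j$, and let
$d(T,S')\le j+1$. Choose $S$ equal or adjacent to $S'$ with $d(T,S)\le j$, and
let $\epsilon\subset S$ be given by the claim. Let $K\subset S$ be the convex
hull of $\Theta^j(W)\,\epsilon$. It is a union of natural edges, and it contains
$\epsilon$ because $1\in W$. By \eqref{EqReturn}, for each
$g\in\Theta^{j+1}(Q_n)$ we have
\[
g\,\Theta^j(W)\,\epsilon\;\subset\;\Theta^j(Q_{n+1})\,\epsilon
\;\subset\;\Ax_S(\gamma_{n+j+1}).
\]
Axes are convex, so
\begin{equation}
\label{EqHull}
\Theta^{j+1}(Q_n)\,K\subset\Ax_S(\gamma_{n+j+1})\qquad\text{for all }n\ge0 .
\end{equation}

\emph{The tree $K$ contains a natural edge from every orbit.} For suppose that
it misses the orbit of~$\eta$. Then the collapse $S\to S_\eta$ sends $K$ to a
single point~$x$. For each $w\in\Theta^j(W)$, both $\epsilon$ and $w\epsilon$
are sent to $x$, so $wx=x$. Hence $W$ fixes a point of the free splitting
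$S_\eta\Theta^j$, a contradiction.

If $S$ collapses to $S'$, choose a natural edge of $K$ that is not collapsed,
and let $\epsilon'$ be its image. If $S'$ collapses to $S$, let $\epsilon'$ be
the lift of~$\epsilon$. In either case \eqref{EqLift} and \eqref{EqHull} give
\[
\Theta^{j+1}(Q_n)\,\epsilon'\subset\Ax_{S'}(\gamma_{n+j+1})
\qquad\text{for all }n\ge0 .
\]
This completes the induction. Proposition~\ref{PropGrowth} follows, and with it
Proposition~\ref{PropDichotomy} and Theorems A and~B. \qed

\end{document}
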